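\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[authoryear]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{thrm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\E}{\operatorname{\mathbf{E}}}
\newcommand{\Prob}{\operatorname{\mathbf{P}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Cbar}{\overline{C}}
\newcommand{\topic}[1]{\medskip\noindent\textsc{#1}\par\nopagebreak\smallskip\noindent\ignorespaces}

\title{An Index Policy for Bailouts in Every Diversified Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A regulator wants to keep a given fraction of $n$ firms solvent, at least cost, in a network of equity cross-holdings. Dasaratha, Venkatesh and Vohra described the optimal policy in the limit of dense stochastic block models with uniform endowments, assuming stability and an interior solution. We show that an index policy is nearly optimal on every diversified network, for arbitrary bounded independent endowments and every target, with neither assumption. The index is a firm's distance from solvency times a Katz--Bonacich centrality. If no stake exceeds $1/d$, the policy costs $O(d^{-1/2}+n^{-1/2})$ per firm more than the best bailout chosen with full information, and no rule of its kind has a better order in $d$. For uniform endowments with interior cutoffs, a convex program finds the index. In general, approximating the optimal cost is NP-hard even on diversified networks.
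\end{abstract}

\section{Introduction}

When firms own one another, the cost of a failure falls partly on the owners, who may fail in turn. Public money travels along the same links. A dollar given to one firm raises the value of its shareholders and lowers the price of saving them. A regulator who wants to keep many firms solvent must therefore decide on all rescues together. Problems of this kind are NP-hard \citep{KM,JP}, so one does not expect a simple ranking of firms to solve them on every network.

\citet{DVV}, henceforth DVV, found a setting in which a simple rule works.\footnote{Numbering and comparisons refer to the June 2024 arXiv version.} They take the cross-holding model of \citet{EGJ}, draw the network from a dense stochastic block model (SBM), and pass to a graphon limit. Their main result, Theorem 4, describes the optimal bailout in that limit through Katz--Bonacich centralities. It assumes uniform endowments within each block, a bailout that is interior in every block, and a stability condition on spillovers. Their Proposition 4 shows that a large sampled network can do as well as the limit. It leaves open whether a regulator who studies the realized network can do better.

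We show that the only property of the network that matters is diversification. Take any cross-holdings, independent bounded endowments with any distributions, and any target for the number of solvent firms. Give firm $i$ the index
\[
z_i\times(\text{failure cost}+\text{cash that firm $i$ needs to stay solvent}),
\]
where $z_i$ is its centrality in the network of firms that are not drawing on public funds, and where the cash needed is computed from its own endowment and its predicted income. Guarantee the solvency of the firms whose index is below a common threshold. Theorem~\ref{t:index} says that this policy costs at most $O(\eta+n^{-1/2})$ per firm more than the best bailout chosen after seeing everything. Here $\eta$ measures the concentration of portfolios, and $\eta=O(d^{-1/2})$ if no stake exceeds $1/d$. The bound holds whichever equilibrium follows the guarantee. Under the assumptions of DVV the index reduces to their formula, and their stability condition becomes a consequence of optimality.

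Three further results complete the picture. If endowment densities are nondecreasing over the range in which firms are at risk, the index comes from a convex program (Theorem~\ref{t:convex}). This covers the case of DVV, on any network. In an SBM, an index computed from the blocks alone is asymptotically optimal as soon as expected degrees diverge, however slowly (Corollary~\ref{c:sbm}). Finally, diversification is necessary for our approximation, the order $\eta$ is sharp, and without the density condition the optimal cost is NP-hard to approximate (Proposition~\ref{p:limits}).

Other work has also used randomness to make interventions tractable. \citet{KM} obtain a $(1-1/e-\epsilon)$-approximation on general networks when thresholds are random and the regulator acts before seeing them. Our benchmark sees the draw. \citet{CMCF} reduce least-cost intervention in a threshold model to a linear program, with guarantees for the configuration model but not for a given network. The threat index of \citet{Demange} for debt networks is, like $z$, a vector of multipliers that counts walks in an endogenous subnetwork. That a small Frobenius norm can justify a mean-field approximation is known for spin systems \citep{BM} and for convex stochastic control \citep{JL}. The bailout problem is neither convex nor continuous. From DVV we take the use of putative equilibria and the idea of passing to a continuum.

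The argument has three steps.
\begin{enumerate}
\item We replace each firm, rather than each block, by a continuum of copies. This gives a deterministic program with one cutoff for each firm.
\item We show that this program approximates the fully informed problem. The main work is the lower bound, which combines a minimax argument with a law of large numbers that is uniform over incomes and prices.
\item We read the index off the multipliers of the program. The multipliers solve an equation that is always well posed, which is why no stability condition is needed.
\end{enumerate}

Section~\ref{s:network} sets up the finite problem and Section~\ref{s:continuum} its continuum version. Section~\ref{s:cash} derives the index, shows how to compute it, and gives the lower bounds. Proofs not given in the text are in the appendix.

\section{The Equity Network}\label{s:network}

There are $n$ firms. Firm $i$ has endowment $e_i$ and holds a share $C_{ij}\ge0$ of firm $j$. We assume only that every column of $C$ sums to at most $c<1$. A \emph{cash infusion} is a vector $\iota\ge0$, and an \emph{equilibrium} after $\iota$ is a solution of
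\begin{equation}\label{e:eq}
V=e+\iota+CV-\beta\one_{\{V<v^*\}},
\end{equation}
where $\beta>0$ is the cost of failure. Firm $i$ is \emph{solvent} if $V_i\ge v^*$. We call $a_i=(CV)_i$ its \emph{income} and $(v^*-e_i-a_i)_+$ its \emph{shortfall}. For a target $s\in[0,1]$, let $K(s)$ be the least cash per firm, $\frac1n\sum_i\iota_i$, that makes at least $sn$ firms solvent in the maximal equilibrium. This is the cost to a regulator who knows both $C$ and $e$.

Endowments are independent. The endowment $e_i$ lies in $[e_i^-,e_i^+]$ and has distribution function $F_i$ and mean $\bar e_i$. Atoms are allowed, so any fixed vector of endowments is a special case. Let
\[
M=C+C^2+\cdots=(I-C)^{-1}-I
\]
be the matrix of direct and indirect holdings. Income is never below $a^-=M(e^--\beta\one)$. Our bounds are stated in terms of a number $\Lambda$ such that
\[
\Lambda\ \ge\ \max\{\beta,\ e_i^+-e_i^-,\ v^*-e_i^--a_i^-\}\qquad\text{for all }i.
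\]
In particular, no shortfall exceeds $\Lambda$. If all endowments lie in $[\beta,\hat e]$, then $\Lambda=\max\{\hat e,v^*\}$ serves for every network.

\topic{Putative equilibria and guarantees}
Let $S$ be a set of firms, with indicator vector $\kappa$. The cost of keeping $S$ solvent when all other firms are presumed to fail is
\begin{equation}\label{e:k}
k(S)=\min\Bigl\{\sum_i\iota_i:\ \iota_i\ge\kappa_i(v^*-e_i-a_i)_+\text{ for all }i,\quad a=M\bigl(e+\iota-\beta(\one-\kappa)\bigr)\Bigr\}.
\end{equation}
This is a linear program. The regulator can pay its solution in advance. She can also \emph{guarantee} $S$, that is, promise to pay whatever keeps these firms at the threshold. An \emph{outcome} of the guarantee is an infusion $\iota$ and an equilibrium $V$ after $\iota$ such that every firm in $S$ is solvent and $\iota_i=\kappa_i(v^*-e_i-(CV)_i)_+$ for all $i$.

\begin{lemma}\label{l:basic}
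Fix the endowments.
\begin{enumerate}[(i)]
\item $nK(s)=\min\{k(S):|S|\ge sn\}$.
\item The minimizer in \eqref{e:k} satisfies every constraint with equality. Its incomes are $a=CV^S$, where $V^S$ is the unique fixed point of the map
\[
\Psi(V)_i=e_i+(CV)_i-\beta(1-\kappa_i)+\kappa_i\bigl(v^*-e_i-(CV)_i\bigr)_+ .
\]
\item A guarantee of $S$ has an outcome, and it costs at most $k(S)$ in every outcome.
\item Adding or removing a firm changes $k(S)$ by at most $\Lambda$. Replacing $e$ by $e'$ changes it by at most $\|e-e'\|_1$.
\end{enumerate}
\end{lemma}

No scheme can meet the target in any equilibrium for less than $nK(s)$, because its realized payments form an infusion. By (iii), a guarantee achieves this cost in its worst outcome. The use of guarantees against self-fulfilling failures is familiar; see \citet{JP}. The difficulty that remains is the choice of $S$.

\topic{Diversification}
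If every firm receives an independent shock of unit variance, the income of firm $i$ has standard deviation $\rho_i=(\sum_jM_{ij}^2)^{1/2}$. We measure concentration by
\[
\eta=\Bigl(\frac1n\sum_i\min\{1,\rho_i^2\}\Bigr)^{1/2},
\]
and call a sequence of networks \emph{diversified} if $\eta\to0$. The truncation allows a few firms to hold very large portfolios.

Suppose no entry of $C$ exceeds $1/d$. Then each column of $C$ has Euclidean norm at most $d^{-1/2}$. Each column of $M=C(I-C)^{-1}$ is a combination of these columns with nonnegative weights of total at most $1/(1-c)$. Hence
\[
\eta\le\frac{1}{(1-c)\sqrt d}.
\]
This covers spatial networks, long chains of sectors, and networks made of many small clusters. None of these need resemble an SBM with a bounded number of blocks.

\section{The Continuum Model}\label{s:continuum}

\topic{Cutoffs}
Let $D_i$ be the quantile function of the deficit $v^*-e_i$, extended to $0$ and $1$ by one-sided limits. Write $v^*-e_i=D_i(U_i)$, where the $U_i$ are independent and uniform on $(0,1)$. A small $U_i$ means a large endowment. When $F_i$ has atoms, $U_i$ also serves to break ties.

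Replace firm $i$ by a unit mass of copies, indexed by $u\in(0,1)$, that share the same income. Keeping the best fraction $q$ of them solvent at income $a$ costs
\[
\varphi_i(q,a)=\int_0^q\bigl(D_i(u)-a\bigr)_+\,du .
\]
This function is convex in $q$, and it is nonincreasing and $1$-Lipschitz in $a$. It need not be jointly convex. The continuum program chooses cutoffs $q\in[0,1]^n$ and payments $m\in\mathbb R^n$:
\begin{equation}\label{e:P}\tag{$P_s$}
\begin{aligned}
\Kbar(s)=\min\ \frac1n\sum_im_i\quad\text{subject to}\quad
& m_i\ge\varphi_i(q_i,a_i)\ \text{ for all }i,\qquad \sum_iq_i\ge sn,\\
& a=M\bigl(\bar e+m-\beta(\one-q)\bigr).
\end{aligned}
\end{equation}
The point $q=\one$, $m=\Lambda\one$ is feasible. Every feasible point has $m\ge0$ and $a\ge a^-$. The minimum is attained by compactness.

\topic{Connection to the finite network}
The \emph{cutoff policy} of a feasible point $(q,m)$ selects $S_0=\{i:U_i\le q_i\}$. If $|S_0|<sn$, it adds the lowest-numbered remaining firms until the target is met. It then guarantees the resulting set $S$, and we take its cost to be $k(S)$. Apart from the final additions, whose expected number is $O(\sqrt n)$, the decision on a firm uses only that firm's endowment.

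\begin{thrm}\label{t:approx}
For every network, all endowment distributions and every target $s$:
\begin{enumerate}[(i)]
\item the cutoff policy of any feasible $(q,m)$ satisfies
$\frac1n\E k(S)\le\frac1n\sum_im_i+\Lambda\bigl(\eta+2/\sqrt n\bigr)$;
\item $\E K(s)\ge\Kbar(s)-\Lambda\bigl(12\eta+4/\sqrt n\bigr)$.
\end{enumerate}
\end{thrm}

Part (i) is a variance calculation. Part (ii) must deal with a regulator who picks one of exponentially many sets after seeing the endowments. The idea is to freeze incomes at the values that her choice produces. The continuum program then becomes convex, and by the minimax theorem it can be priced so that it separates firm by firm. The incomes and prices depend on the draw. But they range over images of cubes under $M$ and $M^\top$, and these sets are so small that a single law of large numbers covers all of them.

\section{Cash Infusions}\label{s:cash}

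\topic{Optimal infusions}
The cutoffs of different firms are tied together by one threshold.

\begin{thrm}\label{t:index}
Let $(q,m)$ be any solution of \eqref{e:P}, with incomes $a$. Then $m_i=\varphi_i(q_i,a_i)$ for all $i$, and there are $r\in[0,1]^n$, $z\in[1-c,1]^n$ and $\tau\ge\beta$ with the following properties.
\begin{enumerate}[(a)]
\item $\Prob(U_i\le q_i,\ e_i+a_i<v^*)\le r_i\le\Prob(U_i\le q_i,\ e_i+a_i\le v^*)$.
\item $z$ is the unique solution of
\begin{equation}\label{e:z}
z_j=\Bigl(1-\sum_iC_{ij}\Bigr)+\sum_iC_{ij}(1-r_i)z_i\qquad(1\le j\le n).
\end{equation}
\item Define the index $J_i=z_i\bigl(\beta+(v^*-e_i-a_i)_+\bigr)$. Almost surely, $U_i\le q_i$ if $J_i<\tau$, and $U_i>q_i$ if $J_i>\tau$. Also, $\tau=\beta$ unless $\sum_iq_i=sn$.
\end{enumerate}
The cutoff policy of $(q,m)$, which we call the \emph{index policy}, meets the target in every outcome. Its expected cost per firm exceeds $\E K(s)$ by at most
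\[
\Lambda\bigl(13\eta+6/\sqrt n\bigr).
\]
\end{thrm}

Here $r_i$ is the probability that firm $i$ draws on its guarantee in the continuum model. Follow a dollar of value from firm $j$ up through its owners. If it reaches a firm that is drawing on its guarantee, it reduces the regulator's bill by a dollar. Otherwise it ends with outside investors. Equation \eqref{e:z} says that $z_j$ is the chance of the second event, so $z_j$ is the net cost of adding a dollar to firm $j$. Rescuing a firm with shortfall $\theta$ adds $\beta+\theta$ to its value, of which $\beta$ is free. The net cost is therefore $z_j(\beta+\theta)-\beta$, and the index ranks rescues by this cost.

\begin{proof}
The last assertion follows from Theorem~\ref{t:approx} and Lemma~\ref{l:basic}(iii). For the rest we use the multiplier rule for locally Lipschitz programs \citep[Theorem 6.1.1]{Clarke}. Suppose a point minimizes $f$ over a closed convex set $X$ subject to constraints $g_i\le0$. Then there are $z_0,z_i\ge0$, not all zero, such that $z_ig_i=0$ for all $i$ and $z_0\partial f+\sum_iz_i\partial g_i$ contains the negative of an outward normal to $X$. The generalized gradient $\partial$ is the convex hull of the limits of nearby gradients.

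Extend $D_i$ by constants outside $[0,1]$, so that $\varphi_i$ is locally Lipschitz on $\mathbb R^2$. Taking limits of its partial derivatives shows that every $(\theta_i,-r_i)\in\partial\varphi_i(q_i,a_i)$ satisfies (a) and
\begin{equation}\label{e:theta}
(D_i(q_i-)-a_i)_+\le\theta_i\le(D_i(q_i+)-a_i)_+ .
\end{equation}
Apply the rule with $f=\sum_im_i$, $g_i=\varphi_i(q_i,a_i)-m_i$ and $X=Q\times\mathbb R^n$, where $Q=\{q\in[0,1]^n:\sum_iq_i\ge sn\}$. By the chain rule \citep[Theorem 2.3.10]{Clarke}, there are such pairs $(\theta_i,-r_i)$ for which the condition in $m$ reads $z+M^\top Rz=z_0\one$, where $R=\operatorname{diag}(r)$. All terms are nonnegative, so $z_0=0$ would force $z=0$. We may therefore take $z_0=1$:
\begin{equation}\label{e:dual}
z+M^\top Rz=\one .
\end{equation}
Multiplying by $I-C^\top$ shows that \eqref{e:dual} is equivalent to \eqref{e:z}. The right side of \eqref{e:z} is a contraction in the maximum norm, so the solution is unique. We have $z\le\one$ by \eqref{e:dual} and $z\ge(1-c)\one$ by \eqref{e:z}. In particular every constraint $g_i\le0$ binds.

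The condition in $q$ says that $q$ minimizes over $Q$ the linear function with coefficients
\[
z_i\theta_i-\beta(M^\top Rz)_i=z_i(\beta+\theta_i)-\beta .
\]
By linear programming duality there is $\tau\ge\beta$, equal to $\beta$ unless $\sum_iq_i=sn$, such that $z_i(\beta+\theta_i)\le\tau$ if $q_i>0$ and $z_i(\beta+\theta_i)\ge\tau$ if $q_i<1$. Since $D_i$ is nondecreasing, \eqref{e:theta} gives (c).
\end{proof}

DVV fix a budget and maximize the number of solvent firms. In that form the result reads as follows.

\begin{corollary}\label{c:budget}
Fix a budget $K_0\ge0$ per firm and $t>0$. There is a target $s$, not depending on the draw, such that with probability at least $1-2\exp(-2t^2)$ no infusion within the budget makes more than $sn$ firms solvent, and the index policy for $s$ costs at most $K_0+\Lambda\bigl(13\eta+(6+4t)/\sqrt n\bigr)$ per firm.
\end{corollary}

\topic{Computing the index}
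The conditions of Theorem~\ref{t:index} are necessary for all distributions. For a large class they are also sufficient. Call $q^0\in[0,1]^n$ \emph{self-supporting} if $\varphi_i(q^0_i,a^0_i)=0$ for all $i$, where $a^0=M(\bar e-\beta(\one-q^0))$. The zero vector is self-supporting. So are the cutoffs of any cutoff equilibrium of the continuum model without a bailout.

\begin{thrm}\label{t:convex}
Suppose $q^0$ is self-supporting and each $F_i$ is continuous and is convex on $(-\infty,v^*-a_i^0]$.
\begin{enumerate}[(i)]
\item Adding the constraint $q\ge q^0$ leaves the value of \eqref{e:P} unchanged and makes the program convex.
\item A feasible point with $q\ge q^0$ and $m_i=\varphi_i(q_i,a_i)$ is optimal if it satisfies (a)--(c) of Theorem~\ref{t:index} for some $r$, $z$ and $\tau\ge\beta$. If in addition $m\ne0$, then $\tau>\beta$.
\item The hypothesis holds if each $e_i$ is uniform on an interval of length $\sigma_i>0$ and some self-supporting $q^0$ has all entries positive. In that case, replacing the constraints $m_i\ge\varphi_i(q_i,a_i)$ by
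\[
2\sigma_im_i\ge\bigl(D_i(q_i)-a_i\bigr)_+^2
\]
gives a second-order cone program whose solutions solve \eqref{e:P}.
\end{enumerate}
\end{thrm}

The hypothesis holds for any unimodal density if a firm with the modal endowment is solvent without a bailout. Part (iii) asks only that each firm have some chance of surviving unaided, which is implied by the interior cutoffs of DVV. The cone program can be solved to any accuracy in polynomial time, and it does not require knowing $q^0$. With Theorem~\ref{t:approx}, this gives an efficient and asymptotically optimal policy on every diversified network.

\begin{example}
In the setting of (iii), take a solution with $q\ge q^0$ that is interior: $0<q_i<1$ and $\theta_i=D_i(q_i)-a_i>0$ for all $i$. Then $r_i=\theta_i/\sigma_i$ and $z_i(\beta+\theta_i)=\tau$. Put $y_i=\theta_i/(\beta+\theta_i)$ and $B_{ij}=\beta M_{ij}/\sigma_i$. Equation \eqref{e:dual} becomes
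\[
(I-B^\top)y=(1-\beta/\tau)\one .
\]
We have $y>0$, and $\tau>\beta$ by (ii), so $B$ has spectral radius below one. Solving for $y$ shows that
\[
\Bigl(1+\frac{\beta}{\theta_i}\Bigr)\,\one^\top(I-B)^{-1}E_i
\]
is the same for all $i$, where $E_i$ is the $i$th unit vector. In a block network, summing the rows of $B$ within blocks gives the spillover matrix of DVV, and $\theta_i$ is their $a_ky_k$. We have recovered the centrality formula of their Theorem 4, together with its stability assumption.
\end{example}

\topic{Random networks}
Split the firms into blocks of at least $\alpha n$ firms each. Let the $A_{ij}$ be independent Bernoulli variables whose means depend only on the blocks of $i$ and $j$. These means may vary with $n$ in any way. Put $d_j=\sum_iA_{ij}$ and $\bar d_j=\E d_j$, and suppose $d=\min_j\bar d_j>0$. The realized and the average networks are
\[
C_{ij}=cA_{ij}/d_j,\qquad \Cbar_{ij}=c\,\E A_{ij}/\bar d_j,
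\]
with a zero column in $C$ when $d_j=0$. Endowments lie in $[0,\hat e]$, are independent of the links, and have distributions that depend only on the block.

\begin{corollary}\label{c:sbm}
The program \eqref{e:P} for $\Cbar$ has a solution for which $q$, $a$ and $z$ are constant on blocks. Let $\Kbar(s)$ be its value, and apply its index policy to the realized network $C$. The expected cost per firm of this policy and the optimal cost $\E K(s)$ on $C$ are both within $\Gamma/\sqrt d$ of $\Kbar(s)$, where $\Gamma$ depends only on $c$, $\alpha$, $\beta$, $v^*$ and $\hat e$.
\end{corollary}

The block-constant program is the graphon problem of DVV, with a target in place of a budget. The corollary thus supplies the converse to their Proposition 4. It needs only $d\to\infty$, whereas their concentration argument needs $d$ to grow faster than $\sqrt n$.

\topic{Limits of the results}
We finally show that the three main qualifications cannot be removed.

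\begin{prop}\label{p:limits}
\leavevmode
\begin{enumerate}[(i)]
\item Let $C$ be any network whose rows also sum to at most $c$. There are endowment distributions, with $\Lambda=(2+\beta)/(1-c)$, for which
\[
\E K(1)-\Kbar(1)\ \ge\ \frac{1-c}{6n}\sum_i\rho_i\ \ge\ \frac{1-c}{6}\,\eta^2 .
\]
\item For every integer $d\ge1$ and every multiple $n$ of $4d$, there is an instance with $\eta=c/\sqrt{2d}$ and $\Lambda=2+\beta$ with the following property. Suppose a rule selects each firm using only that firm's endowment and independent randomization, and selects at least $3n/4$ firms on average. Then the expected cost per firm of keeping the selected firms solvent is at least $\E K(3/4)+\eta/6$.
\item There is $\epsilon>0$ such that computing $K(s)$ to within $\epsilon$ is NP-hard, even when $c=3/5$, $\Lambda=3$ and $\eta\le2n^{-1/4}$.
\end{enumerate}
\end{prop}

Consider growing networks whose rows and columns sum to at most $c$. By (i) and Theorem~\ref{t:approx}, the continuum program gives the limiting cost for all endowment distributions with bounded $\Lambda$ if and only if the networks are diversified. Part (ii) shows that the order $\eta$ in Theorem~\ref{t:index} is best possible. In (iii) we may spread each endowment uniformly over an interval of length $\epsilon/2$, which changes $K(s)$ by at most $\epsilon/2$. So uniform endowments alone do not make the problem tractable, and the positivity condition in Theorem~\ref{t:convex}(iii) cannot be dropped.

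\section{Conclusion}

On any diversified network, a nearly optimal bailout guarantees the firms whose distance from solvency, weighted by centrality, is below a threshold. Block structure reduces the number of centralities to compute, and a condition on densities makes them easy to compute. Neither is needed for the policy to work.

We leave two questions open. Our treatment of the minimal equilibrium relies on guarantees. If cash must be paid unconditionally and the minimal equilibrium prevails, the order of rescues matters and our results do not apply. We also do not know the best order of the error under the hypothesis of Theorem~\ref{t:convex}, which the instance in Proposition~\ref{p:limits}(ii) does not satisfy.

\begin{thebibliography}{99}
\bibitem[Alimonti and Kann(2000)]{AK} Alimonti, P. and V. Kann (2000): ``Some APX-completeness results for cubic graphs,'' \emph{Theoretical Computer Science}, 237, 123--134.
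\bibitem[Bartlett and Mendelson(2002)]{BaMe} Bartlett, P. L. and S. Mendelson (2002): ``Rademacher and Gaussian complexities: Risk bounds and structural results,'' \emph{Journal of Machine Learning Research}, 3, 463--482.
\bibitem[Basak and Mukherjee(2017)]{BM} Basak, A. and S. Mukherjee (2017): ``Universality of the mean-field for the Potts model,'' \emph{Probability Theory and Related Fields}, 168, 557--600.
\bibitem[Cianfanelli et~al.(2026)]{CMCF} Cianfanelli, L., S. Messina, G. Como and F. Fagnani (2026): ``Optimal interventions on the linear threshold model in large-scale networks,'' arXiv:2605.11337.
\bibitem[Clarke(1983)]{Clarke} Clarke, F. H. (1983): \emph{Optimization and Nonsmooth Analysis}, Wiley.
\bibitem[Dasaratha, Venkatesh and Vohra(2024)]{DVV} Dasaratha, K., S. S. Venkatesh and R. Vohra (2024): ``Optimal bailouts in diversified financial networks,'' arXiv:2406.12818.
\bibitem[Demange(2018)]{Demange} Demange, G. (2018): ``Contagion in financial networks: A threat index,'' \emph{Management Science}, 64, 955--970.
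\bibitem[Elliott, Golub and Jackson(2014)]{EGJ} Elliott, M., B. Golub and M. O. Jackson (2014): ``Financial networks and contagion,'' \emph{American Economic Review}, 104, 3115--3153.
\bibitem[Gittens and Tropp(2009)]{GT} Gittens, A. and J. A. Tropp (2009): ``Error bounds for random matrix approximation schemes,'' arXiv:0911.4108.
\bibitem[Jackson and Lacker(2023)]{JL} Jackson, J. and D. Lacker (2023): ``Approximately optimal distributed stochastic controls beyond the mean field setting,'' arXiv:2301.02901.
\bibitem[Jackson and Pernoud(2024)]{JP} Jackson, M. O. and A. Pernoud (2024): ``Credit freezes, equilibrium multiplicity, and optimal bailouts in financial networks,'' \emph{Review of Financial Studies}, 37, 2017--2062.
\bibitem[Klages-Mundt and Minca(2022)]{KM} Klages-Mundt, A. and A. Minca (2022): ``Optimal intervention in economic networks using influence maximization methods,'' \emph{European Journal of Operational Research}, 300, 1136--1148.
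\bibitem[Szarek(1976)]{Szarek} Szarek, S. J. (1976): ``On the best constants in the Khinchin inequality,'' \emph{Studia Mathematica}, 58, 197--208.
\bibitem[Vershynin(2018)]{Ver} Vershynin, R. (2018): \emph{High-Dimensional Probability}, Cambridge University Press.
\end{thebibliography}

\appendix
\section{Omitted Proofs}

We use three standard facts; see \citet{Ver}. The letters $g_i,g_i',g_i''$ denote independent standard normal variables.
\begin{itemize}
\item \emph{Symmetrization.} For independent bounded processes $Y_i(t)$,
\[
\E\sup_t\sum_i\bigl(\E Y_i(t)-Y_i(t)\bigr)\le\sqrt{2\pi}\,\E\sup_t\sum_ig_iY_i(t).
\]
\item \emph{Sudakov--Fernique.} If centered Gaussian processes satisfy $\E(G_t-G_{t'})^2\le\E(H_t-H_{t'})^2$ for all $t,t'$, then $\E\sup G\le\E\sup H$.
\item \emph{Bounded differences.} Suppose a function of $n$ independent variables changes by at most $b$ when one variable changes. Then each of its one-sided deviations from the mean by $bt\sqrt n$ has probability at most $\exp(-2t^2)$.
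\end{itemize}

\begin{proof}[Proof of Lemma~\ref{l:basic}]
Given $\iota$, put $V=(I+M)(e+\iota-\beta(\one-\kappa))$, so that $a=CV$. The constraints of \eqref{e:k} say exactly that $\iota\ge0$ and $V_i\ge v^*$ on $S$.

(i) The right side of \eqref{e:eq} is monotone in $V$. It maps the order interval from $(I+M)(e+\iota-\beta\one)$ to $(I+M)(e+\iota)$ into itself, and this interval contains $V$ and all equilibria. If the constraints hold, the map weakly raises $V$. By Tarski's theorem the maximal equilibrium is then at least $V$, so all of $S$ is solvent in it. Conversely, the solvent set of any equilibrium after $\iota$ satisfies the constraints with $\iota$.

(ii) Suppose $\iota_i>0$ and either $i\notin S$ or $V_i>v^*$. Replace $\iota$ by $\iota-\delta(I-C)E_i$ for small $\delta>0$. The infusion stays nonnegative, $V_i$ falls by $\delta$, no other value changes, and the total falls by at least $(1-c)\delta$. So at a minimizer $\iota_i>0$ implies $i\in S$ and $V_i=v^*$. This gives equality in all constraints, and hence $V=\Psi(V)$. Each $\Psi(V)_i$ is a nondecreasing $1$-Lipschitz function of $(CV)_i$. Thus $\Psi$ is monotone and is an $\ell_1$-contraction with constant $c$.

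(iii) The outcomes correspond to the fixed points of the monotone map whose $i$th coordinate is $\Psi(V)_i+\beta(1-\kappa_i)\one_{\{V_i\ge v^*\}}$. This map preserves the interval from $V^S$ to $V^S+\beta(I+M)\one$, so a fixed point exists. Any fixed point has $V\ge\Psi(V)$. Iterating $\Psi$ gives $V\ge V^S$, so every shortfall is at most its value at $V^S$.

(iv) To add a firm to $S$, pay it an extra $\Lambda$. To remove one, pay it an extra $\beta$, which leaves $V$ unchanged. To pass from $e$ to $e'$, pay an extra $(e-e')_+$.
\end{proof}

The next lemma bounds the cost of correcting a plan that was based on the wrong incomes.

\begin{lemma}\label{l:repair}
Let $q\in[0,1]^n$ and suppose $m_i\ge\varphi_i(q_i,a_i)$ for all $i$, where $a$ is any vector. Put $a'=M(\bar e+m-\beta(\one-q))$. Then
\[
n\Kbar(s)\le\sum_im_i+\sum_i\min\{\Lambda,(a_i-a_i')_+\}+\Lambda\Bigl(sn-\sum_iq_i\Bigr)_+ .
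\]
\end{lemma}

\begin{proof}
Choose $q'\in[0,1]^n$ with $q'\ge q$ and $\sum_i(q_i'-q_i)=(sn-\sum_iq_i)_+$. Set
\[
m_i'=m_i+\min\{\Lambda,(a_i-a_i')_+\}+\Lambda(q_i'-q_i).
\]
The incomes of $(q',m')$ are at least $a'$, and $a'\ge a^-$. Therefore
\[
\varphi_i(q_i',a_i')\le\varphi_i(q_i,a_i')+\Lambda(q_i'-q_i)\le\min\{\Lambda,\ m_i+(a_i-a_i')_+\}+\Lambda(q_i'-q_i)\le m_i',
\]
and $(q',m')$ is feasible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:approx}]
(i) Let $a$ be the incomes of $(q,m)$ and let $\kappa^0$ be the indicator of $S_0$. Define
\[
\iota_i^0=\kappa_i^0\bigl(D_i(U_i)-a_i\bigr)_++m_i-\varphi_i(q_i,a_i),\qquad a'=M\bigl(e+\iota^0-\beta(\one-\kappa^0)\bigr).
\]
Then $\iota^0\ge0$, $\E\iota^0=m$ and $\E a'=a$. The variables $e_j+\iota_j^0+\beta\kappa_j^0$ are independent, and each lies in an interval of length $3\Lambda$. So $a_i'$ has standard deviation at most $3\Lambda\rho_i/2$, and $\E(a_i-a_i')_+\le3\Lambda\rho_i/4$. The infusion
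\[
\iota_i=\iota_i^0+\min\{\Lambda,(a_i-a_i')_+\}+\Lambda\one_{\{i\in S\setminus S_0\}}
\]
is feasible in \eqref{e:k} for $S$, because its incomes are at least $a'\ge a^-$. The middle terms have total expectation at most $\Lambda\sum_i\min\{1,\rho_i\}\le\Lambda n\eta$. Finally, $|S_0|$ has mean at least $sn$ and variance at most $n/4$, so $\E|S\setminus S_0|\le1+\sqrt n/4\le2\sqrt n$.

(ii) Let $N=\{i:\rho_i\le1\}$. Then
\begin{equation}\label{e:N}
|N^c|\le n\eta^2\le n\eta,\qquad\sum_{i\in N}\rho_i\le n\eta,\qquad\sum_j\Bigl(\sum_{i\in N}M_{ij}^2\Bigr)^{1/2}\le n\eta,
\end{equation}
the last two by the Cauchy--Schwarz inequality.

\emph{Step 1: prices.} Fix the draw. Take an optimal set for $K(s)$, with indicator $\kappa$, and let $\iota$ and $a$ be as in Lemma~\ref{l:basic}(ii). Put
\[
\gamma_i(u)=\beta+\bigl(D_i(u)-a_i\bigr)_+\in[\beta,2\Lambda],\qquad x_i=\iota_i+\beta\kappa_i=\kappa_i\gamma_i(U_i).
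\]
Then $a=M(e-\beta\one+x)=a^-+M\xi$, where $\xi=e-e^-+x\in[0,3\Lambda]^n$. The set
\[
\mathcal Y=\Bigl\{(q,y):\ q\in[0,1]^n,\ \int_0^{q_i}\gamma_i(u)\,du\le y_i\le2\Lambda\text{ for all }i\Bigr\}
\]
is nonempty, compact and convex, since each $\gamma_i$ is nondecreasing. For $(q,y)\in\mathcal Y$, Lemma~\ref{l:repair} applies with $m=y-\beta q$, and $a-a'=M(e-\bar e+x-y)$. As $\sum_i\kappa_i\ge sn$, it gives
\[
n\Kbar(s)\le\Lambda|N^c|+\max_{w,\lambda}\Bigl\{\sum_i(y_i-\beta q_i)+w^\top M(e-\bar e+x-y)+\lambda\sum_i(\kappa_i-q_i)\Bigr\}.
\]
Here $\lambda\in[0,\Lambda]$, and $w$ ranges over the vectors in $[0,1]^n$ that vanish outside $N$. Subtract $nK(s)=\sum_i(x_i-\beta\kappa_i)$ and write $p=\one-M^\top w$ and $\tau=\lambda+\beta$. The expression in braces is affine in $(q,y)$ and in $(w,\lambda)$ separately. By the minimax theorem,
\begin{multline}\label{e:minimax}
n\bigl(\Kbar(s)-K(s)\bigr)\le\Lambda|N^c|+\sum_{i\in N}\bigl((M(e-\bar e))_i\bigr)_+\\
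+\max_{w,\lambda}\ \min_{(q,y)\in\mathcal Y}\ \sum_i\bigl[(p_iy_i-\tau q_i)-(p_ix_i-\tau\kappa_i)\bigr].
\end{multline}

\emph{Step 2: separation.} Fix $w$ and $\lambda$, and define
\[
f_i(u)=\min\{0,\ (p_i)_+\gamma_i(u)-\tau\}\in[-2\Lambda,0].
\]
Since $x_i=\kappa_i\gamma_i(U_i)\le2\Lambda$,
\[
p_ix_i-\tau\kappa_i\ge f_i(U_i)-2\Lambda(-p_i)_+ .
\]
The set of $u$ with $(p_i)_+\gamma_i(u)<\tau$ is an initial interval. Let $q_i$ be its length. Take $y_i=\int_0^{q_i}\gamma_i$ if $p_i\ge0$, and $y_i=2\Lambda$ otherwise. Then $(q,y)\in\mathcal Y$ and
\[
p_iy_i-\tau q_i=\int_0^1f_i(u)\,du-2\Lambda(-p_i)_+ .
\]
Hence the last term of \eqref{e:minimax} is at most $2\Lambda|N^c|+Z$, where
\[
Z=\sup_{\xi,w,\tau}\ \sum_{i\in N}\Bigl(\int_0^1f_i(u)\,du-f_i(U_i)\Bigr).
\]
In this supremum $\xi$ ranges over $[0,3\Lambda]^n$, $\tau$ ranges over $[0,2\Lambda]$, and $f_i$ is defined from $a=a^-+M\xi$, $p=\one-M^\top w$ and $\tau$. The parameter set no longer depends on the draw.

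\emph{Step 3: a uniform law of large numbers.} We use Gaussian comparison as in \citet{BaMe}. Since $(p_i)_+\le1$ and $\gamma_i\le2\Lambda$, any two parameter values give
\[
|f_i(u)-\tilde f_i(u)|^2\le3\bigl(|a_i-\tilde a_i|^2+4\Lambda^2|p_i-\tilde p_i|^2+|\tau-\tilde\tau|^2\bigr).
\]
Symmetrize, and apply the Sudakov--Fernique inequality conditionally on the $U_i$. This gives
\[
\E Z\le\sqrt{6\pi}\,\Bigl(\E\sup_\xi\sum_{i\in N}g_ia_i+2\Lambda\E\sup_w\sum_{i\in N}g_i'p_i+\E\sup_\tau\tau\sum_{i\in N}g_i''\Bigr).
\]
Each supremum is that of an affine function over a cube. A centered normal variable with standard deviation $\sigma$ has expected positive part $\sigma/\sqrt{2\pi}$. So by \eqref{e:N} the three terms in parentheses are at most $3\Lambda n\eta$, $2\Lambda n\eta$ and $2\Lambda\sqrt n$, each divided by $\sqrt{2\pi}$. Thus $\E Z\le\sqrt3\,\Lambda(5n\eta+2\sqrt n)$.

The variable $(M(e-\bar e))_i$ is centered and has standard deviation at most $\Lambda\rho_i/2$. The second term of \eqref{e:minimax} therefore has expectation at most $\Lambda n\eta/4$. Altogether,
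\[
\Kbar(s)-\E K(s)\le\Lambda\Bigl(\bigl(3+\tfrac14+5\sqrt3\bigr)\eta+\frac{2\sqrt3}{\sqrt n}\Bigr)\le\Lambda\Bigl(12\eta+\frac4{\sqrt n}\Bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:budget}]
Let $j\le n$ be the largest integer with $\Kbar(j/n)\le K_0+\Lambda(12\eta+(4+t)/\sqrt n)$, and put $s=j/n$. If $j<n$, Theorem~\ref{t:approx}(ii) gives $\E K((j+1)/n)>K_0+\Lambda t/\sqrt n$. By Lemma~\ref{l:basic}, changing one $U_i$ changes $K((j+1)/n)$ by at most $\Lambda/n$. So $K((j+1)/n)>K_0$ with probability at least $1-\exp(-2t^2)$.

The index policy has expected cost at most $K_0+\Lambda(13\eta+(6+t)/\sqrt n)$ per firm. Changing one $U_i$ changes one endowment and the membership of at most two firms in $S$. It therefore changes $k(S)/n$ by at most $3\Lambda/n$. Apply the bounded differences inequality again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:convex}]
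(i) If $(q,m)$ is feasible with incomes $a$, then so is $(q\vee q^0,m)$. Indeed, its incomes dominate both $a$ and $a^0$, and each of its cutoffs is either $q_i$ or $q_i^0$. So we may impose $q\ge q^0$, and then $a\ge a^0$.

The distribution function of the deficit, $G_i(t)=1-F_i(v^*-t)$, is concave on $[a_i^0,\infty)$. By Fubini's theorem,
\[
\varphi_i(q,a)=\int_0^\infty\bigl(q-G_i(a+t)\bigr)_+\,dt .
\]
The integrand is jointly convex on $[0,1]\times[a_i^0,\infty)$, and hence so is $\varphi_i$.

(ii) On $[a_i^0,\infty)$ the concave function $G_i$ is strictly increasing until it reaches $1$, so $\max\{D_i,a_i^0\}$ is continuous. Thus $\varphi_i$ is continuously differentiable on $[0,1]\times[a_i^0,\infty)$. Its partial derivatives at $(q_i,a_i)$ are $\theta_i=(D_i(q_i)-a_i)_+$ and $-(q_i-G_i(a_i))_+$, and the latter equals $-r_i$ by (a). Let $(q',m')$ have $q'\ge q^0$ and incomes $a'$, and suppose $m_i'\ge\varphi_i(q_i',a_i')$ for all $i$. By convexity,
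\[
m_i'-m_i\ge\theta_i(q_i'-q_i)-r_i(a_i'-a_i),\qquad a'-a=M\bigl(m'-m+\beta(q'-q)\bigr).
\]
Multiply by $z_i$, sum over $i$, and use \eqref{e:dual} and then (c):
\[
\sum_i(m_i'-m_i)\ge\sum_i\bigl(z_i(\beta+\theta_i)-\beta\bigr)(q_i'-q_i)\ge(\tau-\beta)\sum_i(q_i'-q_i).
\]
If $(q',m')$ meets the target, the right side is nonnegative, because $\tau=\beta$ or $\sum_iq_i=sn$. With (i), this proves optimality. Taking $(q',m')=(q^0,0)$ shows that $\tau=\beta$ forces $m=0$.

(iii) Here $D_i(u)=D_i(0)+\sigma_iu$. From $q_i^0>0$ and $\varphi_i(q_i^0,a_i^0)=0$ we get $D_i(0)\le a_i^0$. So $v^*-a_i^0$ is at most the top of the support of $e_i$, and $F_i$ is convex up to that point. Moreover,
\[
2\sigma_i\varphi_i(q,a)=(D_i(q)-a)_+^2-(D_i(0)-a)_+^2 .
\]
The new constraints thus imply the old ones, and they agree with them when $a\ge a^0$. By (i), the value is unchanged.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:sbm}]
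Constants in $O(\cdot)$ depend only on the listed parameters. The matrix $\Cbar$, and hence its matrix $\overline M$ of direct and indirect holdings, is constant on each pair of blocks. Averaging a solution $(q,m)$ within blocks leaves the incomes unchanged. It preserves feasibility because $\varphi_i$ is convex in $q$. By \eqref{e:z}, $z$ is constant on blocks.

The entries of $\Cbar$ are at most $c/(\alpha n)$, so those of $\overline M$ are at most $c/((1-c)\alpha n)$. For $\Cbar$ it follows that $\eta=O(n^{-1/2})$ and $\Lambda=O(1)$, and that the fixed points $\overline V^S$ of Lemma~\ref{l:basic} have entries $O(1)$. Since $d\le n$, Theorem~\ref{t:approx} gives the result with $\Cbar$ in place of $C$. It remains to compare the two networks for all $S$ at once.

Let $a=CV^S$ and $\bar a=\Cbar\,\overline V^S$. By the form of $\Psi$ we have $\|V^S-\overline V^S\|_1\le\|a-\bar a\|_1$. Hence $\|a-\bar a\|_1\le c\|a-\bar a\|_1+\|(C-\Cbar)\overline V^S\|_1$, and
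\[
|k_C(S)-k_{\Cbar}(S)|\le\|a-\bar a\|_1\le O(1)\,\|C-\Cbar\|_{\infty\to1},
\]
where $\|X\|_{\infty\to1}=\max\{u^\top Xv:u,v\in\{\pm1\}^n\}$. It suffices to show that $\E\|C-\Cbar\|_{\infty\to1}\le7n/\sqrt d$.

Put $\widehat C_{ij}=cA_{ij}/\bar d_j$. The absolute values of the entries of $C-\widehat C$ sum to at most $\sum_j|1-d_j/\bar d_j|$, which has mean at most $n/\sqrt d$. The matrix $X=\widehat C-\Cbar$ has independent centered entries, and $\E\sum_{i,j}X_{ij}^2\le n/d$. We bound its norm by its row and column norms, as in \citet{GT}. Symmetrize, and apply the Sudakov--Fernique inequality using $(u_iv_j-\tilde u_i\tilde v_j)^2\le2(u_i-\tilde u_i)^2+2(v_j-\tilde v_j)^2$. This yields
\[
\E\|X\|_{\infty\to1}\le2\sqrt2\,\E\Bigl(\sum_i\|X_{i\cdot}\|_2+\sum_j\|X_{\cdot j}\|_2\Bigr)\le\frac{4\sqrt2\,n}{\sqrt d}\le\frac{6n}{\sqrt d}.\qedhere
\]
\end{proof}

DVV place the endowments of a block at equally spaced quantiles instead of sampling them. The corollary carries over, with the best fraction $q_i$ of each block selected. To see this, label the firms of each block in the order of their $U_i$, which does not change the law of the network. The sorted sample is within $O(\sqrt n)$ of the grid in expected $\ell_1$ distance, and the two selected sets differ by $O(\sqrt n)$ firms on average. Now apply Lemma~\ref{l:basic}(iv).

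\begin{proof}[Proof of Proposition~\ref{p:limits}]
Let the $\varepsilon_j$ be independent uniform signs. We use the inequality $\E|\sum_jb_j\varepsilon_j|\ge\|b\|_2/\sqrt2$ \citep{Szarek}.

(i) Take $\bar e=(v^*+1)(I-C)\one$ and $e=\bar e+\varepsilon$, so that $(I+M)\bar e=(v^*+1)\one$. Then $v^*-e_i^--a_i^-=(1+\beta)(M\one)_i\le(1+\beta)c/(1-c)$, and the stated $\Lambda$ is valid. The point $q=\one$, $m=0$ is feasible, so $\Kbar(1)=0$.

If $\iota$ makes all firms solvent, then $(I+M)(\varepsilon+\iota)\ge-\one$. So $((I+M)\iota)_i\ge(-(M\varepsilon)_i)_+$ whenever $\varepsilon_i=-1$. Conditioning on $\varepsilon_i=-1$ can only raise $-(M\varepsilon)_i$. The columns of $I+M$ sum to at most $1/(1-c)$, and therefore
\[
\frac{n\E K(1)}{1-c}\ge\frac12\sum_i\E\bigl(-(M\varepsilon)_i\bigr)_+\ge\frac1{4\sqrt2}\sum_i\rho_i .
\]

(ii) Split the firms into an even number of groups, each with $d$ issuers and $d$ holders. Each holder owns a share $c/d$ of each issuer in its group, and there are no other holdings. Then $M=C$ and $\eta=c/\sqrt{2d}$. Issuer $j$ has endowment $v^*+1+\varepsilon_j$, and every holder has endowment $v^*-1-c(v^*+1)$. One checks that $\Lambda=2+\beta$ is valid. Without cash the issuers are solvent, and a holder has shortfall $1-cT/d>0$, where $T$ is the sum of the $d$ signs in its group.

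A dollar given to an issuer reduces the shortfalls of holders by at most $c$ in total. So keeping a set of holders solvent costs at least the sum of these shortfalls. A rule of the stated kind selects at least $n/4$ holders on average, independently of the signs. Its expected cost is thus at least $n/4$.

The informed regulator can pair the groups and rescue, in each pair, the holders of the group with the larger $T$. This meets the target. Since $\E\max\{T,T'\}=\frac12\E|T-T'|\ge\sqrt d/2$, her expected cost is at most $\frac n4\bigl(1-\frac{c}{2\sqrt d}\bigr)$. The difference per firm is at least $c/(8\sqrt d)\ge\eta/6$.

(iii) Let $H$ be a graph with $\nu$ vertices, $h$ edges and all degrees between $1$ and $3$. Its minimum vertex cover has size $\operatorname{vc}(H)\ge h/3\ge\nu/6$. It is NP-hard to approximate $\operatorname{vc}(H)$ within some constant factor greater than one \citep{AK}.

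Create a group of $\nu$ firms for each vertex and for each edge, so that $n\le5\nu^2/2$. Set $v^*=4$ and $\beta=1$. Vertex firms have endowment $1$ and edge firms have endowment $39/10$. Every firm in the group of a vertex $v$ is owned in share $1/(2\nu)$ by each firm of that group, and in share $1/(40\nu)$ by each firm of each incident edge group. There are no other holdings. The corresponding entries of $M$ are $1/\nu$ and $1/(20\nu)$. Thus columns of $C$ sum to less than $3/5$, $a^-=0$, $\Lambda=3$ is valid, and $\eta\le\nu^{-1/2}\le2n^{-1/4}$.

Suppose $S$ contains a fraction $q_v$ of the group of $v$. By Lemma~\ref{l:basic}(ii), the income $a_v$ of that group solves $a_v=q_v(1+(3-a_v)_+)$. So $a_v=2y_v$, where $y_v=2q_v/(1+q_v)\in[0,1]$. The group receives cash $\nu(a_v-q_v)$. A firm of the edge $uv$ has shortfall $(1-y_u-y_v)_+/10$.

Now minimize $k(S)-\frac9{10}|S|$. It is optimal to include every edge firm, and then
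\[
\frac{k(S)-\frac9{10}|S|}{\nu}=\frac1{10}\Bigl(\sum_vy_v+\sum_{uv}(1-y_u-y_v)_+\Bigr)+\frac{19}{10}\sum_v\frac{y_v(1-y_v)}{2-y_v}-\frac{9h}{10}.
\]
Round $y_v$ to the nearest integer, a distance $t$ away. The first term rises by at most $4t/10$, and the second falls by at least $19t/30$. So the minimum is attained with all $y_v\in\{0,1\}$, and it equals $(\operatorname{vc}(H)-9h)/10$.

By Lemma~\ref{l:basic}(i), the minimum of $k(S)-\frac9{10}|S|$ is also the minimum over $j$ of $nK(j/n)-\frac9{10}j$. Estimates of all the $K(j/n)$ to within $\epsilon$ therefore determine $\operatorname{vc}(H)$ to within $10\epsilon n/\nu\le25\epsilon\nu\le150\epsilon\operatorname{vc}(H)$. For small $\epsilon$ this is NP-hard.
\end{proof}

\end{document}
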